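# Embedded Minimal Tori in Berger Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb S^3_\alpha$, $\alpha\neq1$, be the Berger sphere obtained from the round one by multiplying the length of the Hopf fibers by $\sqrt\alpha$. We list all its embedded minimal tori that have a continuous symmetry. The list reduces to two Clifford tori exactly when $1/3\le\alpha\le3$. For every $\alpha$ outside this interval we construct an embedded minimal torus with finite symmetry group, while for $\alpha$ close to $1$ we prove that the two Clifford tori are the only embedded minimal tori. Finally, every non-round Berger sphere contains embedded constant mean curvature tori with finite symmetry group. This answers a question of Käse and Torralbo.

*Keywords:* Berger spheres, Lawson conjecture, minimal tori, period function.

## 1. Introduction

Tori have been a testing ground for the theory of closed minimal surfaces since H. B. Lawson's work on the round $3$-sphere in 1970 [L]. The simplest ones are invariant under a circle of isometries. They are generated by closed geodesics of an orbit space, and were described by T. Otsuki [O] and by W.-Y. Hsiang and Lawson [HL]. Among them, only the Clifford torus is embedded.

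Lawson conjectured that this remains true with no symmetry assumption. U. Pinkall and I. Sterling [PS] conjectured that every embedded constant mean curvature (CMC) torus is rotational. The first statement was proved by S. Brendle [Br], and the second by B. Andrews and H. Li [AL].

After the round sphere, the most symmetric Riemannian $3$-spheres are the Berger spheres. Their CMC spheres are rotational, by the work of U. Abresch and H. Rosenberg [AR], but much less is known about their tori. F. Torralbo found embedded rotational minimal tori when the fibers are short [T1]. He also described the surfaces that are minimal for all Berger metrics, and adapted Lawson's reflection method to this setting [T2]. The value $\alpha=1/3$ appears in the stability analysis of Torralbo and F. Urbano [TU], and local bifurcation from CMC Hopf tori was studied in [LLP].

More recently, P. Käse and Torralbo [KT] constructed embedded CMC tubes around non-vertical geodesics, and J. Liu and X. Ma [LM] found embedded rotational CMC tori inside a hemisphere. The tori of [T1, KT, LM] all have a continuous symmetry. Käse and Torralbo asked whether this must always be so, as it is for embedded tori in the round sphere.

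We answer this question and examine how much of Brendle's theorem survives. Section 2 describes the invariant minimal surfaces. In Section 3 we show that their period function is monotone, which gives the complete list of embedded invariant minimal tori (Theorem 3.2). Section 4 produces embedded minimal tori with finite symmetry group for all $\alpha<1/3$ (Theorem 4.2) and all $\alpha>3$ (Theorem 4.3). Section 5 classifies all embedded minimal tori for $\alpha$ near $1$ (Theorem 5.1). In Appendix A we show that, for CMC tori, the answer to the question is negative for every $\alpha\ne1$ (Theorem A.1).

One point is left open. The neighborhood of $1$ in Theorem 5.1 is not explicit, and we do not know whether it can be enlarged to the whole interval $[1/3,3]$.

## 2. Invariant Minimal Surfaces

Let $g$ be the round metric of $\mathbb S^3=\{(z,w)\in\mathbb C^2 : |z|^2+|w|^2=1\}$, and let $V=(iz,iw)$. For $\alpha>0$, the *Berger sphere* $\mathbb S^3_\alpha$ carries the metric
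$$g_\alpha=g+(\alpha-1)\,g(\cdot,V)^2 .$$
The orbits of $V$ are the *fibers*, and directions orthogonal to $V$ are *horizontal*. We use the following standard facts (see [T2, TU]).

- For $\alpha\ne1$, the isometry group is generated by $U(2)$ and complex conjugation. In particular, it lies in $O(4)$.
- Great spheres are minimal.
- The half-turn about a fiber or a horizontal great circle is an isometry.
- The Ricci curvature is $2\alpha$ along $V$ and $4-2\alpha$ in horizontal directions.

Unless stated otherwise, $\alpha\neq1$, and congruence refers to isometries of $g_\alpha$. A *Clifford torus* is any image under $O(4)$ of $T_+$, where
$$T_+=\{|z|=|w|\},\qquad T_-=\{\operatorname{Im}(zw)=0\}.$$
Both are Clifford tori, and both are minimal for every $\alpha$ [T2]. They are not congruent, because only $T_+$ is a union of fibers.

The symmetry group of a closed surface is compact, so it is either finite or contains a circle. In the second case we call the surface *invariant*. Up to conjugation, the circle is
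$$K_{p,q}:\ (z,w)\mapsto(e^{ipt}z,e^{iqt}w),\qquad \gcd(p,q)=1 .$$
Put $a=p+q$ and $b=p-q$. After exchanging $p$ and $q$ or changing both signs, we may assume $a,b\ge0$.

On $U=\{zw\ne0\}$ write $(z,w)=(\cos r\,e^{i\theta_1},\sin r\,e^{i\theta_2})$. The action on $U$ is free, and its orbit space is the cylinder with coordinates
$$\xi=\cos2r\in(-1,1),\qquad \psi=q\theta_1-p\theta_2\in\mathbb R/2\pi\mathbb Z .$$
An invariant surface in $U$ projects to a *profile curve* in this cylinder. Define
$$N(\xi)=\sqrt{(a+b\xi)^2+\frac{b^2}{\alpha}(1-\xi^2)}\,. \tag{1}$$

**Proposition 2.1.** *A $K_{p,q}$-invariant surface in $U$ is minimal if and only if its profile curve is a geodesic of*
$$h=\frac{N^2}{4(1-\xi^2)}\,d\xi^2+(1-\xi^2)\,d\psi^2 .$$
*The geodesics of $h$ are the parallel $\xi=0$, the meridians $\psi=\mathrm{const}$, and, for each $k\in(0,1)$, the translates in $\psi$ of one graph $\xi=f_k(\psi)$. The function $f_k$ oscillates between $-k$ and $k$ with least period*
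$$\Lambda(k)=\int_{-k}^{k}\frac{\sqrt{1-k^2}\;N(\xi)}{(1-\xi^2)\sqrt{k^2-\xi^2}}\,d\xi . \tag{2}$$

*Proof.* Let $K=p\,\partial_{\theta_1}+q\,\partial_{\theta_2}$. Then
$$|K|^2=p^2\cos^2r+q^2\sin^2r+(\alpha-1)(p\cos^2r+q\sin^2r)^2=\frac\alpha4N^2 .$$
The field $\partial_r$ is a unit normal to the tori $r=\mathrm{const}$, whose area element is $\sqrt\alpha\cos r\sin r\,d\theta_1d\theta_2$. Hence the quotient metric is
$$dr^2+\frac{\alpha\cos^2r\sin^2r}{|K|^2}\,d\psi^2 .$$
By [HL], invariant minimal surfaces correspond to geodesics of $|K|^2$ times the quotient metric. This product equals $\frac\alpha4h$.

Along a unit speed geodesic of $h$, the Clairaut integral $c=(1-\xi^2)\psi'$ is constant. Setting $k^2=1-c^2$ gives
$$N^2(\xi')^2=4(k^2-\xi^2).$$
The value $k=0$ gives the parallel $\xi=0$, and $k=1$ gives the meridians. No other parallel is a geodesic, since $1-\xi^2$ has no other critical point. For $0<k<1$, the angle $\psi$ is strictly monotone and $\xi$ oscillates between $\pm k$. Integrating $|d\psi/d\xi|$ over one oscillation gives (2). $\square$

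The meridians reach the circles $z=0$ and $w=0$, so they must be treated separately.

**Proposition 2.2.** *Let $\Sigma$ be an embedded $K_{p,q}$-invariant minimal torus whose profile contains a meridian. Then $\Sigma$ is congruent to $T_+$ or $T_-$.*

*Proof.* After a diagonal isometry, $\Sigma$ contains
$$M=\{(\cos s\,e^{ipt},\sin s\,e^{iqt}) : 0\le s\le\pi/2,\ t\in\mathbb R\}.$$
If $pq=0$, then $M$ is a piece of a great sphere. Unique continuation would make $\Sigma$ a sphere, so $pq\neq0$.

The tangent plane of $\Sigma$ at $(1,0)$ is spanned by $(i,0)$ and $(0,1)$. The stabilizer of this point in $K_{p,q}$ fixes $(i,0)$ and acts on the $w$-plane by a rotation of order $|p|$. It preserves the tangent plane, so $|p|\le2$. If $|p|=2$, it reverses the orientation of $\Sigma$, which is impossible because $K_{p,q}$ is connected. Thus $|p|=1$, and likewise $|q|=1$.

If $p=-q$, then $M\subset T_-$. If $p=q$, then $M\subset\{\operatorname{Im}(z\bar w)=0\}$, which is congruent to $T_+$. Unique continuation finishes the proof. $\square$

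## 3. Existence of Embedded Invariant Tori

The graph of $f_k$ is a simple closed curve in the cylinder exactly when $f_k$ is $2\pi$-periodic. It therefore generates an embedded torus if and only if
$$\Lambda(k)=\frac{2\pi}{j}\quad\text{for some integer } j\ge1. \tag{3}$$
The next lemma allows us to solve (3) completely.

**Lemma 3.1.** *The function $\Lambda$ is continuous on $(0,1)$, and*
$$\lim_{k\to0}\Lambda(k)=\pi\sqrt{a^2+\frac{b^2}{\alpha}},\qquad \lim_{k\to1}\Lambda(k)=\pi\max\{a,b\}.$$
*It is strictly increasing, constant or strictly decreasing according to whether*
$$D=b^2\big((\alpha-1)b^2-\alpha a^2\big)$$
*is positive, zero or negative.*

*Proof.* In (2), substitute $\xi=k\sin t$ and then $\tan\chi=\sqrt{1-k^2}\,\tan t$. Since
$$d\chi=\frac{\sqrt{1-k^2}}{1-k^2\sin^2t}\,dt,$$
we obtain
$$\Lambda(k)=\int_0^{\pi/2}\big(N(\xi_k)+N(-\xi_k)\big)\,d\chi,\qquad \xi_k(\chi)=\frac{k\sin\chi}{\sqrt{1-k^2\cos^2\chi}}\,. \tag{4}$$
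For fixed $\chi\in(0,\pi/2)$, the number $\xi_k(\chi)$ increases strictly from $0$ to $1$ with $k$. Dominated convergence gives continuity and the two limits, because $N(1)+N(-1)=2\max\{a,b\}$.

Since $N^2$ is a polynomial of degree at most two, direct differentiation gives
$$N''=\frac{D}{\alpha^2N^3}\quad\text{on }(-1,1).$$
So $N(\xi)+N(-\xi)$ is strictly increasing, constant or strictly decreasing on $[0,1)$ according to the sign of $D$. By (4), the same holds for $\Lambda$. $\square$

For $\alpha=1$ and $a=b=1$, the lemma recovers Otsuki's range $(\pi,\sqrt2\,\pi)$. We can now state the classification.

**Theorem 3.2.** *Let $\alpha\ne1$. Up to congruence, the embedded invariant minimal tori of $\mathbb S^3_\alpha$ are the following, and no two of them are congruent.*

1. *The Clifford tori $T_+$ and $T_-$.*
2. *One rotational torus, if $\alpha<1/3$.*
3. *One torus invariant under $K_{(b+1)/2,\,(1-b)/2}$ for each odd $b\ge3$ with $b^2<3\alpha$.*
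4. *One torus invariant under $K_{1,-1}$ for each integer $j\ge2$ with $j^2<\alpha$.*

*In particular, $T_+$ and $T_-$ are the only ones if and only if $1/3\le\alpha\le3$.*

*Proof.* Let $\Sigma$ be an embedded $K_{p,q}$-invariant minimal torus. If $b=0$, then $\Sigma$ is the preimage of a great circle under the Hopf map, so it is congruent to $T_+$. Assume $b>0$.

The profile of $\Sigma\cap U$ is an embedded curve, closed as a subset of the cylinder, whose components are geodesics. If one component is a meridian or the parallel $\xi=0$, we are in item 1. Otherwise a component is the graph of some $f_k$. It stays in a compact set, so it is a simple closed curve, it generates all of $\Sigma$, and (3) holds. We now solve (3).

*Case $a\ge2$.* For $|\xi|<1$ we have $N(\xi)+N(-\xi)>|a+b\xi|+|a-b\xi|\ge4$. By (4), $\Lambda>2\pi$, so there is no solution.

*Case $a=1$.* Here $b$ is odd. The same estimate gives $\Lambda>\pi$, so only $j=1$ is possible. By Lemma 3.1, $\Lambda$ runs monotonically from $\pi\sqrt{1+b^2/\alpha}$ to $\pi b$. For $b=1$, it takes the value $2\pi$ exactly when $\alpha<1/3$. For $b\ge3$, it does so exactly when $b^2<3\alpha$. In both cases the value is taken once.

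*Case $a=0$.* Here $b=2$, and $\Lambda$ runs strictly monotonically from $2\pi/\sqrt\alpha$ to $2\pi$. It takes the value $2\pi/j$ exactly when $j\ge2$ and $j^2<\alpha$, and then only once.

Each solution $k$ determines the torus up to a translation in $\psi$, which is induced by an isometry. This gives items 2–4.

It remains to distinguish the tori. A connected compact subgroup of $U(2)$ of dimension at least two is either a maximal torus or transitive on $\mathbb S^3$. For $p\ne q$, the only maximal torus containing $K_{p,q}$ is the diagonal one, and it preserves neither $T_-$ nor the tori of items 2–4. So each of these tori has $K_{p,q}$ as the identity component of its symmetry group. This separates them from $T_+$ and determines $(a,b)$.

A congruence between two tori with the same $(a,b)$ normalizes $K_{p,q}$, so it preserves $|\xi|$. The maximum of $|\xi|$ is $1$ on $T_-$ and is $k$ on the other tori. Since $k$ determines $j$, the proof is complete. $\square$

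**Remark 3.3.** Item 2 is the embedded torus found in [T1]. The number of tori in the list is asymptotic to $(1+\sqrt3/2)\sqrt\alpha$ as $\alpha\to\infty$. If $b>a>0$ and $\alpha=b^2/(b^2-a^2)$, then $\Lambda\equiv\pi b$. In that case all the graphs of Proposition 2.1 close up and generate immersed minimal tori.

The following consequence will let us recognize tori without continuous symmetries.

**Corollary 3.4.** *An embedded invariant minimal torus that contains a fiber is a Clifford torus.*

*Proof.* The tori of items 2–4 lie in $U$ and have $p\ne q$. A fiber in $U$ then projects onto a whole parallel, and the graph of $f_k$ contains none. $\square$

## 4. Tori without Continuous Symmetries

In this section we replace $T_+$ by its congruent copy $T=\{\operatorname{Im}(z\bar w)=0\}$, parameterized by
$$X(x,y)=e^{ix}(\cos y,\sin y),\qquad (x,y)\in\mathbb R^2\big/\langle(\pi,\pi),(\pi,-\pi)\rangle .$$
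The induced metric is $\alpha\,dx^2+dy^2$. The squared norm of the second fundamental form is $2\alpha$, and the normal is horizontal. Hence the Jacobi operator is
$$J=\frac1\alpha\,\partial_x^2+\partial_y^2+4 . \tag{5}$$

The torus $T$ contains the fiber $F=\{w=0\}$ and the horizontal great circle $C=\mathbb S^3\cap\mathbb R^2$. The half-turns about them are
$$\rho(z,w)=(z,-w),\qquad \sigma(z,w)=(\bar z,\bar w).$$
They act on $T$ by $y\mapsto-y$ and $x\mapsto-x$, respectively, and each exchanges the two sides of $T$.

**Lemma 4.1.** *The only Clifford tori containing $F\cup C$ are $T$ and $T_-$. Consequently, for $\alpha\neq1$, any other embedded minimal torus containing $F\cup C$ has finite symmetry group.*

*Proof.* A Clifford torus is the zero set of $\langle MP,P\rangle$, where $M$ is a traceless symmetric involution of $\mathbb R^4$. Let $e_1,\dots,e_4$ be $(1,0),(i,0),(0,1),(0,i)$. The form vanishes on the planes $\langle e_1,e_2\rangle$ and $\langle e_1,e_3\rangle$, so $M$ maps each of them to its orthogonal complement. Therefore $Me_1=\pm e_4$ and $Me_2=\pm e_3$, which gives $T$ or $T_-$. The second assertion follows from Corollary 3.4. $\square$

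### Short fibers

Here we use B. White's degree method, which he applied to minimal tori in [W1]. It rests on two results.

**(C)** *Compactness* [CS], in the form with varying metrics used in [W1]. If metrics on $\mathbb S^3$ converge in $C^m$, with $m$ large, to a metric of positive Ricci curvature, then any corresponding sequence of embedded minimal tori subconverges, with multiplicity one, to an embedded minimal torus. The convergence is in $C^{2,\beta}$, and it is smooth if the metrics converge smoothly.

**(S)** *Structure* ([W2], and [W3] for nontrivial groups). Let $G$ be a finite group of diffeomorphisms. Consider the pairs formed by a $G$-invariant $C^m$ metric and a $G$-invariant closed embedded minimal surface. These pairs form a Banach manifold, and the projection $\Pi$ to the space of metrics is Fredholm of index zero. The kernel of $d\Pi$ is the space of $G$-invariant Jacobi fields.

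Suppose that $\Pi$ is proper on an open and closed set of pairs lying over a connected open set of metrics. As in [W2], the sum
$$\sum_\Sigma(-1)^{\operatorname{ind}\Sigma} \tag{6}$$
is then the same over all regular values, where the index is computed on $G$-invariant variations.

We recall the reason. Over a path of metrics $g_t$ transverse to $\Pi$, the solutions form a compact curve. Near a degenerate point, Lyapunov–Schmidt reduction turns the area into a function $\phi(t,s)$ of two real variables, and the curve becomes the regular level set $\phi_s=0$. Its tangent $(dt,ds)$ is proportional to $(\phi_{ss},-\phi_{st})$. Thus $dt$ changes sign exactly when the parity of the index changes, and (6) is constant.

**Theorem 4.2.** *For every $\alpha<1/3$, the sphere $\mathbb S^3_\alpha$ contains an embedded minimal torus with finite symmetry group.*

*Proof.* Let $G$ be the group generated by $\rho$ and $\sigma$. If an embedded torus $\Sigma$ contains $F$, a unit conormal of $F$ in $\Sigma$ takes values in the $w$-plane. Let $d(\Sigma)$ be its winding number as $\arg z$ increases by $2\pi$. Then $d(T)=1$ and $d(T_-)=-1$.

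Let $\mathcal S$ be the class of $G$-invariant embedded tori that contain $F\cup C$ and have $d=1$. This class is closed among $G$-invariant tori. It is also open. Indeed, a nearby $G$-invariant torus is the graph of a $G$-invariant normal field, and such a field vanishes on $F\cup C$ because the half-turns reverse the normal there.

The metrics $g_\alpha$ with $0<\alpha\le1$ lie in one component of the set of $G$-invariant metrics of positive Ricci curvature. By (C), the map $\Pi$ restricted to $\mathcal S$ is proper over this component.

The $G$-invariant variations of $T$ are the functions that are odd in both $x$ and $y$. They are spanned by $\sin lx\,\sin my$, with $l,m\ge1$ and $l+m$ even. By (5), the corresponding eigenvalues of $-J$ are
$$\frac{l^2}\alpha+m^2-4 .$$
For $\alpha\le1$ all of them are positive, except possibly the one with $l=m=1$, which equals $1/\alpha-3$. So $T$ is nondegenerate of index one for $\alpha=1$, and nondegenerate of index zero for $\alpha<1/3$.

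By Brendle's theorem [Br], every embedded minimal torus of the round sphere is a Clifford torus. Lemma 4.1 then shows that $T$ is the only $g_1$-minimal member of $\mathcal S$. Hence (6) equals $-1$.

If $T$ were also the only $g_\alpha$-minimal member of $\mathcal S$ for some $\alpha<1/3$, then $g_\alpha$ would be a regular value and (6) would equal $+1$. So there is another member. It differs from $T_-$ because $d=1$, and Lemma 4.1 applies. $\square$

### Long fibers

For $\alpha\ge2$ the Ricci curvature is no longer positive, so (C) is not available. Instead, we replace an unstable rectangle of $T$ by a disk of least area and reflect it, in the manner of [L, T2]. We use the following result of W. Meeks and S.-T. Yau.

**(P)** *Plateau problem* [MY1, MY2]. Let $\Omega$ be a compact $3$-ball with piecewise smooth mean convex boundary, and let $\Gamma\subset\partial\Omega$ be a piecewise smooth Jordan curve. Then $\Gamma$ bounds a disk of least area in $\Omega$. Every such disk is embedded, and two different ones have disjoint interiors.

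**Theorem 4.3.** *Let $n\ge3$ be odd and let $\alpha>n^2/3$. Then $\mathbb S^3_\alpha$ contains an embedded minimal torus $\Sigma_n$ with finite symmetry group. It contains a fiber and $n$ horizontal great circles, and its area is smaller than that of $T_+$. In particular, such a torus exists for every $\alpha>3$.*

*Proof.* For $l\in\mathbb Z/2n\mathbb Z$ define
$$\Omega_l=F\cup\Big\{\tfrac{l\pi}n\le\arg w\le\tfrac{(l+1)\pi}n\Big\},\qquad R_l=X\Big(\big[\tfrac{l\pi}n,\tfrac{(l+1)\pi}n\big]\times[0,\pi]\Big).$$
The lenses $\Omega_l$ tile $\mathbb S^3$. Each is bounded by two minimal hemispheres that meet along $F$ at the angle $\pi/n$. The rectangles $R_l\subset\Omega_l$ tile $T$.

The boundary $\Gamma=\partial R_0$ is a Jordan curve in $\partial\Omega_0$. It consists of two disjoint arcs of $F$ and two horizontal half circles.

Let $\sigma_l(z,w)=e^{2\pi il/n}(\bar z,\bar w)$. This is the half-turn about the horizontal circle $C_l=e^{il\pi/n}C$. Together with $\rho$, these maps generate a group $G_n$ of order $4n$, and
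$$\rho(\Omega_l)=\Omega_{l+n},\qquad \sigma_j(\Omega_l)=\Omega_{2j-1-l}.$$
The rectangles are permuted in the same way. The action on the lenses is transitive. Since $n$ is odd, the stabilizer of $\Omega_0$ is generated by the involution
$$\iota=\rho\,\sigma_{(n+1)/2},\qquad \iota(z,w)=e^{i\pi/n}(-\bar z,\bar w).$$

*The fundamental piece.* By (P), $\Gamma$ bounds an embedded disk $E$ of least area in $\Omega_0$. If an interior point of $E$ lay on $\partial\Omega_0$, the maximum principle would place $E$ in one of the two bounding great spheres. Neither of them contains $\Gamma$. So the interior of $E$ lies in the open lens.

By (5), the first Dirichlet eigenvalue of $-J$ on $R_0$ is $n^2/\alpha-3<0$. Hence some variation supported in the interior of $R_0$ decreases area, and for small times it stays in $\Omega_0$. Therefore
$$\operatorname{Area}(E)<\operatorname{Area}(R_0). \tag{7}$$

*Symmetry of the piece.* We claim that $\iota(E)=E$. The involution $\iota$ preserves $\Gamma$ and the open arc
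$$\{(e^{it},0):\pi/n<t<\pi\}\subset\partial\Omega_0\setminus\Gamma .$$
Let $W$ be the component of $\Omega_0\setminus E$ that contains this arc. Then $\iota(W)$ is the corresponding component for $\iota(E)$.

If $\iota(E)\ne E$, the two disks have disjoint interiors by (P). One of $W$ and $\iota(W)$ is then strictly contained in the other and has smaller volume. This is impossible, since $\iota$ is an isometry.

*Reflection.* By the claim, the orbit of $E$ under $G_n$ consists of exactly one disk $E_l$ in each lens, and $\partial E_l=\partial R_l$. Their union $\Sigma_n$ is thus an embedded surface homeomorphic to $T$.

Two disks that share an edge are exchanged by the half-turn about that edge, since $E_l=\sigma_l(E_{l-1})$ and $E_{l+n}=\rho(E_l)$. By the Schwarz reflection principle [L, T2], $\Sigma_n$ is smooth and minimal across the open edges.

Near each vertex, $\Sigma_n$ is an embedded minimal punctured disk of finite area. Such a singularity is removable [CS, Proposition 1]; the same step is used in [T2]. So $\Sigma_n$ is a smooth embedded minimal torus, and it contains $F$ and $C_0,\dots,C_{n-1}$.

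By (7), its area is smaller than that of $T$, so $\Sigma_n\ne T$. Also $\Sigma_n\ne T_-$, because $T_-$ does not contain $C_1$. Lemma 4.1 shows that its symmetry group is finite. $\square$

## 5. Rigidity near the Round Metric

For $\alpha$ close to $1$, the symmetry assumption in Theorem 3.2 can be removed.

**Theorem 5.1.** *There is $\varepsilon>0$ such that, for $0<|\alpha-1|<\varepsilon$, every embedded minimal torus of $\mathbb S^3_\alpha$ is congruent to $T_+$ or $T_-$.*

*Proof.* For a surface $\Sigma$, let $\nu$ be the normal component of $V$ and let $dA$ be the area element, both in the round metric. The $g_\alpha$-area is
$$\mathcal A_\alpha=\int_\Sigma\sqrt{1+(\alpha-1)(1-\nu^2)}\,dA=\mathcal A_1+(\alpha-1)\mathcal B_\alpha .$$
Here $\mathcal B_\alpha$ depends smoothly on $\alpha$, and $\mathcal B_1=\frac12\int_\Sigma(1-\nu^2)\,dA$. Round Killing fields preserve $\mathcal A_1$. Hence a $g_\alpha$-minimal surface with $\alpha\ne1$ satisfies
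$$\delta\mathcal B_\alpha(\Sigma)[Y]=0\quad\text{for every round Killing field }Y. \tag{8}$$

*The reduced functional.* We compute $\mathcal B_1$ on the manifold $\mathcal C$ of Clifford tori. View $\mathbb S^3$ as the unit quaternions, with $V(P)=iP$. Every Clifford torus has the form
$$\{P:\langle\mathbf u,P\mathbf v\bar P\rangle=0\}$$
for unit imaginary quaternions $\mathbf u,\mathbf v$, and its unit normal is $\mathbf uP\mathbf v$. Thus $\nu=\langle\mathbf u\times P\mathbf v\bar P,\,i\rangle$.

Left multiplication by $e^{t\mathbf u}$ preserves the torus and rotates $P\mathbf v\bar P$ about $\mathbf u$. So the mean value of $\nu^2$ is $\frac12(1-\langle\mathbf u,i\rangle^2)$, and
$$\mathcal B_1|_{\mathcal C}=\frac{\pi^2}2\big(1+\langle\mathbf u,i\rangle^2\big).$$

The critical set of this function has two pieces, $\mathbf u=\pm i$ and $\mathbf u\perp i$. The group $U(2)$ acts by $P\mapsto e^{i\theta}PQ$, so each piece is a single $U(2)$-orbit. At each critical point, the kernel of the Hessian is the tangent space of that orbit. The tori $T_\pm$ are critical, by (8). They lie in different orbits, since $\nu$ vanishes identically only on $T_+$.

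*The limit.* Suppose the theorem is false. Then there are $\alpha_n\to1$, with $\alpha_n\ne1$, and embedded $g_{\alpha_n}$-minimal tori $\Sigma_n$ not congruent to $T_\pm$. By (C) and [Br], a subsequence converges smoothly to a Clifford torus $T_\infty$. Passing to the limit in (8) shows that $T_\infty$ is critical for $\mathcal B_1|_{\mathcal C}$. We may therefore assume that $T_\infty$ is $T_+$ or $T_-$, so that it is minimal for every $\alpha$.

Write $\Sigma_n$ as the round normal graph of a function $u_n\to0$ on $T_\infty$. Then $u_n\not\equiv0$. Let $\mathcal K$ be the space of normal components of the fields in $\mathfrak u(2)$. By the implicit function theorem, we may move $\Sigma_n$ by elements of $U(2)$ tending to the identity so that $u_n$ is $L^2$-orthogonal to $\mathcal K$.

Both $u_n$ and $0$ solve the minimal surface equation of $g_{\alpha_n}$. Hence $u_n$ solves a linear elliptic equation whose operator converges to the round Jacobi operator $\Delta+4$. By Schauder estimates, $u_n/\|u_n\|_{C^2}$ subconverges in $C^2$ to a function $v\not\equiv0$ with
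$$(\Delta+4)v=0,\qquad v\perp\mathcal K .$$
The kernel of $\Delta+4$ on a Clifford torus is four-dimensional and equals the tangent space of $\mathcal C$. So $v$ is tangent to $\mathcal C$.

Finally, (8) holds both for $\Sigma_n$ and for $T_\infty$, with $\alpha=\alpha_n$. Subtract the two identities, divide by $\|u_n\|_{C^2}$, and let $n\to\infty$. The result says that $v$ lies in the kernel of the Hessian of $\mathcal B_1|_{\mathcal C}$. That kernel is $\mathcal K$, which contradicts $v\perp\mathcal K$ and $v\not\equiv0$. $\square$

## Appendix A. Application to Constant Mean Curvature Tori

Theorems 4.2 and 4.3 answer the question of [KT] when $\alpha\notin[1/3,3]$. By Theorem 5.1, minimal tori cannot answer it for every $\alpha\ne1$. We cover all values by wrapping a small unduloid around a horizontal great circle. Delaunay-type surfaces along geodesics are a familiar device; see [MP, BP], and [MT] for the horizontal examples in product spaces.

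**Theorem A.1.** *Let $\alpha\ne1$. For every sufficiently large $H$, the sphere $\mathbb S^3_\alpha$ contains an embedded torus of constant mean curvature $H$ with finite symmetry group.*

*Proof.* Let $\Phi_t(z,w)=(e^{it}z,e^{-it}w)$ and $P=(1,1)/\sqrt2$. The orbit of $P$ is a horizontal great circle of length $2\pi$. Let $e_1=V/\sqrt\alpha$ and $e_2=(1,-1)/\sqrt2$ be its unit normals at $P$. The map
$$(t,u,v)\mapsto\Phi_t\big(\exp_P(ue_1+ve_2)\big)$$
gives coordinates on a tubular neighborhood of this circle. The coefficients $g_{ij}(u,v)$ of $g_\alpha$ do not depend on $t$, and they are Euclidean on the axis.

In these coordinates, the isometries $(z,w)\mapsto(\bar w,\bar z)$ and $(z,w)\mapsto(w,z)$ become
$$(t,u,v)\mapsto(t,-u,-v),\qquad (t,u,v)\mapsto(-t,u,-v). \tag{9}$$
Magnifying by $1/\epsilon$ gives the metrics $g^\epsilon_{ij}=g_{ij}(\epsilon u,\epsilon v)$. They depend smoothly on $\epsilon$, are flat for $\epsilon=0$, and are invariant under (9) and under translations in $t$.

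*A nondegenerate model.* Fix a non-cylindrical Euclidean unduloid $\mathcal U$ of mean curvature $1$ about the $t$-axis, with a neck at $t=0$ and period $\ell$. We claim that it has no nonzero $\ell$-periodic Jacobi field invariant under (9).

Expand such a field in angular Fourier modes. The first symmetry removes the odd modes. Translations orthogonal to the axis give a positive solution of the equation for mode $1$, so the modes of order at least $2$ have no periodic solutions.

By the second symmetry, mode $0$ is even in $t$. It is therefore a multiple of the field obtained by varying the neck size. The period of an unduloid is the perimeter of its generating ellipse, whose major axis is fixed by the mean curvature. This perimeter has nonzero derivative with respect to the eccentricity, so the field is not periodic. The claim follows.

*Closing up.* By the implicit function theorem, for small $\epsilon$ and for $H'$ near $1$ there is an $\ell$-periodic graph over $\mathcal U$ with mean curvature $H'$ in $g^\epsilon$. If $\epsilon=2\pi/(m\ell)$ with $m\in\mathbb N$, it closes up to an embedded torus in $\mathbb S^3_\alpha$ with mean curvature $H'/\epsilon$. Every large $H$ arises in this way, with $\epsilon\to0$ and $H'\to1$ as $H\to\infty$.

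*Finiteness of the symmetry group.* Suppose that, along a sequence $H\to\infty$, these tori were tangent to nonzero Killing fields. The Killing fields vanishing at $P$ are the multiples of the rotation $Y$ about the fiber through $P$. Write our fields as $Z+\lambda Y$, with $Z$ in a fixed complement of $\mathbb RY$, and normalize them by
$$\frac{|Z(P)|}{\epsilon}+|\lambda|=1 .$$
In the magnified coordinates they subconverge to a nonzero Euclidean Killing field tangent to $\mathcal U$. This limit is the sum of a translation and a rotation about the $u$-axis. But the only Killing fields tangent to $\mathcal U$ are the rotations about the $t$-axis, a contradiction. $\square$

Together with [AL, Br], this shows that the round sphere is the only Berger sphere in which every embedded CMC torus has a continuous symmetry.
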